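\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[capitalize,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\Amat}{\mathbb{A}_{\mathsf{matching}}}
\newcommand{\Aproc}{\mathbb{A}_{\mathsf{process}}}
\newcommand{\Aweak}{\mathbb{A}_{\mathsf{weak}}}
\newcommand{\Tmat}{\mathcal{T}_{\mathsf{matching}}}
\newcommand{\Tproc}{\mathcal{T}_{\mathsf{process}}}
\newcommand{\Match}{\textsc{Match}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\poly}{poly}

\title{Boosting matching approximation by moving the root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
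Mitrovi\'c and Sheu showed that $O(\eps^{-7}\log(1/\eps))$ calls to a constant-factor matching oracle, together with computation inside small disjoint components, yield a $(1+\eps)$-approximate maximum matching in a general graph. We give a short, self-contained proof. It uses alternating trees whose roots move like the free vertices of a push--relabel algorithm, and it replaces the analysis of augmenting paths by a count of odd sets. The bounds improve as well:
\begin{itemize}
\item $O(\eps^{-3}\log(1/\eps))$ oracle calls suffice, and every component has $O(1/\eps)$ vertices.
\item With the weaker induced subgraph oracle of the dynamic setting, the same algorithm makes $O(\eps^{-9})$ calls.
\end{itemize}
\end{abstract}

\section{Introduction}

A matching is a set of pairwise disjoint edges. It is $\alpha$-approximate if its size is at least $1/\alpha$ times the largest possible. In parallel, distributed, and dynamic models, constant-factor approximations are usually much easier to obtain than $(1+\eps)$-approximations. A \emph{boosting framework} closes this gap by running a constant-factor algorithm repeatedly on adaptively chosen graphs.

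For bipartite graphs, auctions give a simple framework with $\poly(1/\eps)$ calls~\cite{ALT21}. For general graphs, Fischer, Mitrovi\'c, and Uitto~\cite{FMU22} first achieved a polynomial bound, and Mitrovi\'c and Sheu~\cite{MS25} lowered it to $O(\eps^{-7}\log(1/\eps))$. The latter proof simulates the streaming algorithm of~\cite{MMSS25}, imports several of its lemmas, and redoes others to allow for an inexact simulation. We ask:
\emph{Is there a framework for general graphs whose analysis is nearly as short as that of an auction?}

\subsection{Our results}

Our first result is the main theorem of~\cite{MS25} (Theorem~1.1 there), with $\eps^{-3}$ in place of $\eps^{-7}$. Throughout, $0<\eps\le 1/2$.

\begin{theorem}\label{thm:main}
Suppose that $\Amat$ finds a $c$-approximate matching of a given graph in time $\Tmat$, where $c>1$. Suppose that $\Aproc$, given any number of disjoint connected sets of $O(1/\eps)$ vertices of $G$, lets the vertices within each set exchange their data in time $\Tproc$. Then a $(1+\eps)$-approximate matching of $G$ can be computed in time
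\[
O\bigl(c\,(\Tmat+\Tproc)\,\eps^{-3}\log(1/\eps)\bigr).
\]
The reduction is deterministic and keeps $O(\eps^{-2})$ words per vertex.
\end{theorem}

The proof relies on no outside result. \cref{tab:bounds} compares it with earlier frameworks.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
Reference & Calls & Subroutine\\ \hline
\cite{FMU22} & $O(\eps^{-52})$ & constant approximation\\ \hline
\cite{FMU22} + \cite{MMSS25} & $O(\eps^{-39})$ & constant approximation\\ \hline
\cite{MS25} & $O(\eps^{-7}\log(1/\eps))$ & constant approximation\\ \hline
\cite{IKY25} & $O(\eps^{-4})$ & maximal matching, in CONGEST\\ \hline
\textbf{this work} & $O(\eps^{-3}\log(1/\eps))$ & constant approximation\\ \hline
\end{tabular}
\caption{Boosting in general graphs. The first two rows are as reported in~\cite{MS25}.}
\label{tab:bounds}
\end{table}

Dynamic algorithms can afford only a weaker oracle $\Aweak$, which looks for a large matching in an induced subgraph of a fixed graph. Its guarantee has a size threshold $\delta$ and a quality parameter $\lambda$ (\cref{def:weak}). Our algorithm works with this oracle too.

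\begin{theorem}\label{thm:weak}
Let $G$ be an $n$-vertex graph, given by its adjacency matrix, that has a matching of size $\Omega(\eps n)$. With high probability, a $(1+\eps)$-approximate matching of $G$ can be computed with $O(\eps^{-9}/\lambda)$ calls to $\Aweak$ and $n\poly(1/\eps)/\lambda$ additional time. All calls are on the bipartite double cover of $G$ and use $\delta=\Theta(\eps^5)$.
\end{theorem}

This reproves \cite[Theorem~6.2]{MS25}, which also queries the double cover. The dynamic bounds of~\cite{MS25} come from inserting that theorem into the reduction of~\cite{AKK25}. \cref{thm:weak} can take its place, and we do not repeat that step.

\subsection{Related work}

\paragraph{Frameworks for general graphs.}
The reductions of~\cite{McG05} and~\cite{GP22} are exponential in $1/\eps$ on general graphs. The polynomial ones of~\cite{FMU22,MMSS25,MS25} run many depth-first searches at once, extending the bipartite algorithm of~\cite{EKMS12}. Izumi, Kitamura, and Yamaguchi~\cite{IKY25} instead develop a structure theorem for shortest alternating paths. Bernstein and Chen~\cite{BC25} reduce weighted matching to induced subgraph oracles.

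\paragraph{Streaming algorithms.}
Terao~\cite{Ter26} and Chen~\cite{Che26} recently obtained $O(\eps^{-2})$ passes in general graphs by convex optimization. This is better than the $O(\eps^{-3})$ passes our algorithm would need, and Terao's proof is also short. Both algorithms, however, work on a sparse subgraph held in central memory. Terao's optimizes prices over that whole subgraph and returns a maximum matching of it, and Chen's produces a fractional matching that must then be rounded. These steps are not confined to small components, so they do not directly give \cref{thm:main}. An MPC extension is announced in~\cite{Ter26}.

\paragraph{Ideas we borrow.}
Levels and pushes come from push--relabel~\cite{GT88} and from auction algorithms~\cite{ALT21,KNWW26}. Alternating trees and blossoms are due to Edmonds~\cite{Edm65}, and our final count is the easy direction of the Tutte--Berge formula~\cite{Tut47,Ber58}. From~\cite{FMU22,MMSS25} we take the transfer of subtrees between searches, the pausing of large searches, the removal of two searches that meet, and the use of scales. From~\cite{MS25} we take the repeated oracle calls that shrink the residual matching geometrically, the accounting for edges the oracle overlooks, and the level-by-level queries to the double cover. What we add is the re-rooting rule and the analysis it permits.

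\subsection{Paper organization}
\cref{sec:overview} explains the idea and \cref{sec:prelim} fixes conventions. \cref{sec:alg} gives the algorithm and its analysis in terms of one subroutine, \Match. \cref{sec:graph,sec:weak} implement \Match{} with the two oracles. \cref{app:models} comments on MPC and CONGEST.

\section{Overview of our approach}\label{sec:overview}

\paragraph{Starting point.}
In~\cite{MMSS25,MS25}, each tree stays rooted at its free vertex while a working vertex explores it depth-first. The algorithm therefore needs active paths, backtracking, arc labels, and several cases for taking over a subtree. The proof then follows each short augmenting path through the blossoms.

\paragraph{Moving the root.}
In an auction, the free vertex moves instead. A free bidder $B$ takes an item $v$, and the previous owner $C$ becomes free. We record this with two parent pointers, $B\to v\to C$, and make $C$ a root. The pointers form an alternating forest in which all growth and all blossom contraction happen at roots. There is no backtracking, and the rule is the same whether or not $v$ lies in the tree of $B$.

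Re-rooting also bounds the size of the trees. We let $B$ move only if its tree is small, and nothing is ever attached below a non-root blossom. So the subtree that comes along with $C$ is small as well.

\paragraph{Proving the approximation.}
A root that finds nothing to take raises its level. Each move raises a price, and prices are bounded, so most roots soon reach the top level. Cutting the forest at a suitable level then exhibits many odd sets with few neighbors, which bounds the maximum matching from above.

\section{Preliminaries}\label{sec:prelim}

Let $G=(V,E)$ have $n$ vertices. We write $\mu(H)$ for the maximum matching size of a graph $H$, and $\mu=\mu(G)$. For the analysis, fix a maximum matching $M^*$ of $G$.

\subsection{Factor-critical sets}
We say that a vertex set has a perfect matching if the subgraph it induces does. A nonempty set $B$ is \emph{factor-critical} if $B-x$ has a perfect matching for every $x\in B$. Such a set is connected and has odd size. Single vertices are factor-critical. Two disjoint sets are \emph{adjacent} if an edge joins them.

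\begin{lemma}\label{lem:critical}
Let $Z_0,Z_1,\dots$ be disjoint factor-critical sets.
\begin{enumerate}
\item[(a)] If $Z_0$ and $Z_1$ are adjacent, then $Z_0\cup Z_1$ has a perfect matching.
\item[(b)] If $Z_0,\dots,Z_{2r}$ are adjacent in cyclic order, then their union is factor-critical.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), take an edge $xy$ with $x\in Z_0$ and $y\in Z_1$, and add perfect matchings of $Z_0-x$ and $Z_1-y$. For (b), we may assume that the deleted vertex $x$ lies in $Z_0$. Match $Z_0-x$, and apply (a) to $Z_{2i-1}$ and $Z_{2i}$ for $i=1,\dots,r$.
\end{proof}

\subsection{Model of computation}
We use the two procedures of \cref{thm:main} as~\cite{MS25} does. An input of $\Amat$ is formed from $G$ by contracting disjoint connected sets and keeping the edges that pass a test on the data of their endpoints. Each returned edge is reported to the endpoints of one edge of $G$ that represents it. A call to $\Aproc$ gives every vertex of a set the data of the other vertices and the edges inside the set. Local computation is not charged; ours is polynomial in $1/\eps$.

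\section{The algorithm}\label{sec:alg}

\subsection{Basic notation}
The algorithm improves a matching $M$ in \emph{phases}, each with an integer parameter $k\ge2$. During a phase, $V$ is partitioned into \emph{removed} vertices, \emph{pairs}, and the nodes of an alternating forest. A pair is an edge of $M$ that the forest has not yet reached.

\begin{definition}[Alternating forest]
An alternating forest is a rooted forest with two kinds of nodes: \emph{blossoms}, which are factor-critical sets, and \emph{inner vertices}, which are single vertices. Roots are blossoms, and the two kinds alternate along every path. Each inner vertex has exactly one child, and each non-root node is adjacent in $G$ to its parent.
\end{definition}

Vertices in blossoms are \emph{outer}. We identify a tree or subtree with the set of vertices of $G$ in it. A tree is \emph{small} if it has fewer than $2k$ vertices, and \emph{large} otherwise.

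Each blossom $B$ has a \emph{level} $\ell(B)\in\{0,\dots,k\}$. A root is \emph{active} if its level is below $k$ and its tree is small. An \emph{item} is a pair or an inner vertex. A vertex $v$ of an item is \emph{priced}: its price $p(v)$ is $0$ if $v$ is in a pair, and is the level of its child if $v$ is inner.

Edges between different trees and items are found by the following subroutine.

\begin{definition}[\Match]\label{def:match}
\Match{} receives disjoint connected sets of fewer than $4k$ vertices, called \emph{parts}, and a set $F\subseteq E$ of edges joining different parts. It returns $N\subseteq F$ such that each part meets at most one edge of $N$. A part is \emph{matched} if it meets one. An edge of $F$ is \emph{missed} if neither of its parts is matched. The call is \emph{good} if it misses at most $\mu/(4k^3)$ edges of $M^*$.
\end{definition}

\subsection{A phase}
Initially every edge of $M$ is a pair, and every vertex not covered by $M$ is a root of level $0$. The phase runs $R=k^2+k$ \emph{rounds} of three steps.

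\begin{enumerate}
\item \textbf{Push or raise.} Call \Match{} with the active roots and the items as parts. The set $F$ consists of the edges $uv$ such that $u$ lies in an active root $B$ and $v$ has price $\ell(B)-1$. Then do the following simultaneously.
\begin{itemize}
\item For each returned edge $uv$, the root $B\ni u$ \emph{pushes} to $v$. If $v$ is inner, let $C$ be its child. If $v$ is in a pair $vw$, dissolve the pair, make $v$ inner, and let $C=\{w\}$ be a blossom of level $0$. In both cases make $C$ a root, make $C$ the parent of $v$, and make $v$ the parent of $B$. We call $C$ a \emph{new root} for the rest of the round.
\item Each unmatched active root \emph{raises} its level by one.
\end{itemize}

\item \textbf{Shrink.} While a new root is adjacent to another blossom of its tree, \emph{merge} all nodes on the tree path between them into one blossom of level $0$. This blossom takes over as the new root and inherits the other children of the merged nodes.

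\item \textbf{Augment.} Call \Match{} with the trees as parts. The set $F$ consists of the edges joining outer vertices of different trees. For each returned edge, remove the two trees that it joins. We call this an \emph{augmentation}.
\end{enumerate}

The phase returns a matching $M'$. It consists of the remaining pairs, a maximum matching inside each remaining tree, and a maximum matching inside the union of the two trees of each augmentation.

In a push, $\ell(C)=\ell(B)-1$, and $p(v)$ grows from $\ell(B)-1$ to $\ell(B)<k$. Prices change in no other way, since only roots change level. A priced vertex may become outer or be removed, but neither change is undone within the phase.

\subsection{Properties of a phase}

\begin{lemma}[Trees stay small]\label{lem:trees}
Throughout a phase, the forest is alternating and every tree has fewer than $4k$ vertices. For every outer vertex $x$ of a tree $T$, the set $T-x$ has a perfect matching.
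\end{lemma}
\begin{proof}
We prove the first sentence by induction, together with the claim that the subtree of every non-root blossom has fewer than $2k$ vertices.

In Step~1, the nodes $B,v,C$ of different pushes are distinct, and the only new parent pointers are $B\to v\to C$. They join adjacent nodes, leave $v$ with the single child $B$, and end at a root. Hence no cycle arises, and no blossom other than a new root gains a descendant. In particular, the subtree of $B$ is contained in its former tree, which was small. This preserves the claim. The tree of $C$ consists of $v$, the subtree of $B$, and a subset of the former subtree of $C$ (only $w$, if $C$ came from a pair). So it has at most $1+2(2k-1)<4k$ vertices.

In Step~2, the merged nodes form an odd cycle, so their union is factor-critical by \cref{lem:critical}(b). The vertex set of the tree and the subtrees of the other blossoms do not change. Step~3 only deletes trees.

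For the second sentence, consider the path from the blossom of $x$ to the root. Couple each inner vertex on this path with its parent, and every other inner vertex of $T$ with its child. Every node except the blossom of $x$ is in exactly one couple. Apply \cref{lem:critical}(a) to the couples, and use that the blossom of $x$ is factor-critical.
\end{proof}

Consequently $M'$ covers all removed vertices and misses exactly one vertex in each remaining tree. Steps~1 and~2 preserve the number of trees, and an augmentation lowers it by two. So after $a$ augmentations,
\begin{equation}\label{eq:size}
|M'|=|M|+a,\qquad\text{and the final number of trees is } n-2|M'|.
\end{equation}

\begin{lemma}[Neighbors of a blossom]\label{lem:neighbors}
Let $uv$ be an edge that is never missed during the phase. At the end of any round, if $u$ lies in a blossom $B$, and $v$ is neither in $B$ nor removed, then $v$ is priced and $p(v)\ge\ell(B)-1$.
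\end{lemma}
\begin{proof}
Suppose that some round ends with $u$ and $v$ in different blossoms, and take the first such round. The two blossoms are in the same tree, since otherwise Step~3 missed $uv$. So this is not round~1, in which no root pushes and all trees are single vertices. By Step~2, neither blossom is a new root. Thus both existed at the end of the previous round, a contradiction. Hence $v$ is priced.

The inequality holds when $B$ is created, because then $\ell(B)=0$. Prices never decrease, so it can fail only when $B$ raises its level while $p(v)=\ell(B)-1$. In that step $uv\in F$ and $B$ is unmatched. As $uv$ is not missed, the item of $v$ is matched. So either $p(v)$ grows by one, or $v$ becomes outer and is never priced again.
\end{proof}

\begin{lemma}[Most roots reach the top]\label{lem:top}
At the end of a phase, at most $5\mu/k$ roots have level below $k$.
\end{lemma}
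\begin{proof}
Each inner vertex uses up a pair, so at most $\mu$ vertices are ever inner. Each push increases the price of one of them, and each merge makes at least one of them outer. Hence the phase has at most $k\mu$ pushes and at most $\mu$ merges. By \cref{lem:trees}, a large tree contains a matching of $k$ edges, so at most $\mu/k$ trees are large at any time.

Put a token on each initial root. A push moves the token from $B$ to $C$, and a merge leaves it on the root. The token's level, meaning the level of its root, goes up by one in a raise, down by one in a push, and down by less than $k$ in a merge. Once it equals $k$, it never changes.

Consider a token that ends the phase below level $k$. In every round it raises, pushes, or waits because its tree is large. Let $P$, $S$, and $W$ be its numbers of pushes, merges, and waits. It raises at most $k+P+kS$ times, so $R\le k+2P+kS+W$. That is,
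\[
k^2\le 2P+kS+W .
\]
If there are $t$ such tokens, summing gives $tk^2\le 2k\mu+k\mu+R\mu/k\le 5k\mu$.
\end{proof}

\begin{lemma}[Progress of a phase]\label{lem:progress}
If a phase makes $a$ augmentations and all its calls to \Match{} are good, then $\mu-|M'|\le 5\mu/k+4ka$.
\end{lemma}
\begin{proof}
Consider the final forest. It has at most $\mu$ inner vertices, so for some $j\in\{1,\dots,k-1\}$ at most $\mu/(k-1)\le2\mu/k$ of them have price exactly $j$. Let $A$ be the set of inner vertices of price at least $j$, and let $\cB$ be the set of blossoms of level greater than $j$. The set $\cB$ contains every root of level $k$ and the child of every inner vertex of price greater than $j$. By \eqref{eq:size} and \cref{lem:top},
\[
|\cB|\ \ge\ \bigl(n-2|M'|-5\mu/k\bigr)+\bigl(|A|-2\mu/k\bigr).
\]

Each $B\in\cB$ has odd size, so it contains a vertex $u$ that $M^*$ does not match within $B$. There are four possibilities.
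\begin{itemize}
\item $M^*$ does not cover $u$. There are $n-2\mu$ such vertices.
\item The $M^*$-edge at $u$ was missed. The $2R\le4k^2$ calls miss at most $\mu/k$ edges of $M^*$, so there are at most $2\mu/k$ such vertices.
\item The $M^*$-partner of $u$ is removed. By \cref{lem:trees}, there are at most $8ka$ such vertices.
\item Otherwise, by \cref{lem:neighbors}, the partner has price at least $j\ge1$ and so lies in $A$. There are at most $|A|$ such vertices.
\end{itemize}
Therefore $|\cB|\le n-2\mu+2\mu/k+8ka+|A|$. The two bounds on $|\cB|$ give $2(\mu-|M'|)\le9\mu/k+8ka$.
\end{proof}

\subsection{The outer loop}
Let $K$ be the least power of two with $K\ge12/\eps$. Start from $M=\emptyset$. For $k=2,4,8,\dots,K$, run $10k$ phases with parameter $k$, replacing $M$ by $M'$ after each. This takes $\sum_k O(k^3)=O(\eps^{-3})$ rounds, with two calls to \Match{} per round.

\begin{lemma}\label{lem:outer}
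If all calls to \Match{} are good, the final matching is $(1+\eps)$-approximate.
\end{lemma}
\begin{proof}
We show that the phases with parameter $k$ improve the bound $\mu-|M|\le12\mu/k$ to $\mu-|M|\le6\mu/k$. The former is trivial for $k=2$, and the latter is the starting bound for parameter $2k$.

Put $g=\mu-|M|-5\mu/k$, so that initially $g\le7\mu/k$. By \eqref{eq:size}, a phase replaces $g$ by $g-a$. By \cref{lem:progress}, $g-a\le4ka$, so $a\ge g/(5k)$. After $10k$ phases, $g\le e^{-2}\cdot7\mu/k\le\mu/k$, as claimed. At the end, $|M|\ge(1-6/K)\mu\ge(1-\eps/2)\mu\ge\mu/(1+\eps)$.
\end{proof}

\section{Boosting with a graph oracle}\label{sec:graph}

\begin{proof}[Proof of \cref{thm:main}]
We first implement \Match. Let $H$ be the graph on the parts in which two parts are adjacent if an edge of $F$ joins them. Repeat $\lceil c\ln(32k^4)\rceil$ times: call $\Amat$ on $H$, add the returned edges to $N$, and delete the matched parts from $H$.

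Initially $\mu(H)\le\mu$. The returned matching, together with any matching of what remains, is a matching of $H$. So each repetition multiplies $\mu(H)$ by at most $1-1/c$, and in the end $\mu(H)\le\mu/(32k^4)$. The parts covered by a maximum matching of the final $H$ meet every missed edge, and they contain at most $2\cdot4k\cdot\mu/(32k^4)=\mu/(4k^3)$ vertices. Hence every call is good. By \cref{lem:outer}, the output is $(1+\eps)$-approximate, and $\Amat$ is called $O(c\,\eps^{-3}\log(1/\eps))$ times.

It remains to carry out the updates with $\Aproc$. Each vertex keeps a copy of its tree or pair, including the induced edges, in $O(k^2)$ words. Membership of an edge in $F$ depends only on the data of its endpoints. After each call to $\Amat$, one call to $\Aproc$ informs the matched parts.

For Step~1, one call on the old trees and pairs tells each vertex which vertices of its tree or pair were pushed to, and where its root pushed. The vertex then follows the updated parent pointers, and so learns that it either stays with its old root or joins the new tree through a specific vertex $v$. One call on the resulting trees assembles them and performs Step~2. In Step~3, one call on the unions of matched trees computes their matchings. The matching inside each remaining tree is computed from the stored copies.

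Every call to $\Aproc$ is on disjoint connected sets of fewer than $8K=O(1/\eps)$ vertices, and there are $O(1)$ such calls per call to $\Amat$. The schedule depends only on $\eps$ and $c$, so no global coordination is needed.
\end{proof}

A call to $\Aproc$ above circulates $O(\eps^{-2})$ words within each set. Even if a call could broadcast only one word per set, the total would be $O(c\,\eps^{-5}\log(1/\eps))$ calls, still within the bound of~\cite{MS25}.

\section{Boosting with an induced subgraph oracle}\label{sec:weak}

\begin{definition}[$\Aweak$, as in \cite{MS25}]\label{def:weak}
For a fixed graph $H$, the oracle receives $S\subseteq V(H)$ and $\delta\in(0,1)$. It returns a matching of $H[S]$ with at least $\lambda\delta|V(H)|$ edges, or it returns $\bot$. It may return $\bot$ only if $\mu(H[S])<\delta|V(H)|$. Here $\lambda\in(0,1)$ is a parameter of the oracle.
\end{definition}

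The \emph{bipartite double cover} of $G$ has vertices $v^+,v^-$ for each $v\in V$, and edges $u^+v^-,v^+u^-$ for each $uv\in E$. For disjoint $X,Y\subseteq V$, the set $X^+\cup Y^-$ induces a copy of the edges of $G$ between $X$ and $Y$.

We use McDiarmid's inequality~\cite{McD89}. If $Z$ is a function of $s$ independent random variables, and changing one of them changes $Z$ by at most $d$, then $\Pr[Z\ge\mathbb{E}Z+t]\le\exp(-2t^2/(sd^2))$ for all $t>0$.

\begin{proof}[Proof of \cref{thm:weak}]
If $n<\eps^{-24}$, run Edmonds' algorithm~\cite{Edm65} in $\poly(1/\eps)$ time. Otherwise, run the algorithm of \cref{sec:alg} with the following implementation of \Match.

Let $X,Y$ be disjoint sets such that all edges between them lie in $F$. To \emph{exhaust} $(X,Y)$, repeat the following until the oracle returns $\bot$. Delete from $X$ and $Y$ the vertices of matched parts, query $X^+\cup Y^-$, and greedily add to $N$ each returned edge whose parts are both still unmatched. Afterwards, fewer than $2\delta n$ edges of $M^*$ between $X$ and $Y$ can be missed. Each added edge accounts for fewer than $8k$ returned edges, so a successful query adds at least $\lambda\delta n/(4k)$ edges. Since $|N|\le n/2$, one call to \Match{} makes at most $2k/(\lambda\delta)$ successful queries.

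In Step~1, for each $j=1,\dots,k-1$, exhaust $(X,Y)$ where $X$ is the union of the active roots of level $j$ and $Y$ is the set of vertices of price $j-1$. This covers $F$, so at most $2k\delta n$ edges of $M^*$ are missed.

In Step~3, give each tree an independent uniform string of $r=\lceil\log_2(1/\delta)\rceil$ bits. For each position, exhaust $(X,Y)$ where $X$ and $Y$ are the outer vertices of the trees with bit $0$ and bit $1$ in that position. This covers all edges of $F$ except those whose two trees have equal strings. Let $Z$ count the edges of $M^*\cap F$ of the latter kind. Then $\mathbb{E}Z\le\delta n$, and one string affects $Z$ by less than $4k$. So $Z\le2\delta n$, except with probability $\exp(-\delta^2n/(8k^2))$. In that case at most $2(r+1)\delta n$ edges of $M^*$ are missed.

We have $k=O(1/\eps)$ and $\mu/(4k^3)=\Omega(\eps^4n)$. Take $\delta$ to be a sufficiently small constant times $\eps^5$. Then each call is good except with probability $\exp(-\Omega(\eps^{12}n))\le\exp(-\Omega(\sqrt n))$. A union bound over the $O(\eps^{-3})$ calls and \cref{lem:outer} give the approximation guarantee.

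The number of queries is $O(\eps^{-3})\cdot O(K/(\lambda\delta)+K+r)=O(\eps^{-9}/\lambda)$, and each needs $O(n)$ additional time. The rest of a round takes $n\poly(1/\eps)$ time, since it reads only matrix entries inside trees or inside unions of two trees.
\end{proof}

\appendix
\section{Consequences for MPC and CONGEST}\label{app:models}

Let $T$ be the number of rounds needed to find a constant-factor approximate matching in one of the contracted graphs $H$ of \cref{sec:graph}.

In MPC, suppose that machines have $n^{\Omega(1)}$ memory and that the $O(\eps^{-2})$ words of one component fit on a machine. Forming $H$ and running $\Aproc$ then reduce to sorting, which takes $O(1)$ rounds~\cite{GSZ11}. \cref{thm:main} gives $O(T\,\eps^{-3}\log(1/\eps))$ rounds in total.

In CONGEST, let $T$ include the cost of simulating $H$ on the network $G$. A call to $\Aproc$ pipelines $O(\eps^{-2})$ words through a connected set of $O(1/\eps)$ vertices, which takes $O(\eps^{-2})$ rounds. The total is $O((T+\eps^{-2})\,\eps^{-3}\log(1/\eps))$ rounds.

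\end{document}
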